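\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\spec}{spec}

\title{Steady Prandtl Expansions over a Rotating or Fixed Disk\\ on Sectors of Arbitrary Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the Prandtl expansion, to every order, for steady Navier--Stokes flows near a circular Euler flow outside a disk. The sector may have any opening angle, and the disk may rotate with the flow or be at rest. Iyer's earlier theorem requires a small angle and a rotating disk. We also find exactly the angles at which the expansion is stable when the velocity is prescribed at both ends of the sector. For Iyer's class of Euler flows, these are the angles below $2\pi$.
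\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=(0,\theta_0)\times(1,\infty)$ in polar coordinates $(\omega,r)$, where the radius of the disk has been scaled to one. For $\theta_0>2\pi$ we regard $\Omega$ as part of the universal cover of the exterior of the disk. We look for velocity fields $\mathbf u=Ue_\omega+Ve_r$ satisfying
\begin{equation}\label{NS}
\mathbf u\cdot\nabla\mathbf u+\nabla P=\e\Delta\mathbf u,\quad \nabla\cdot\mathbf u=0\quad\text{in }\Omega,\qquad (U,V)|_{r=1}=(u_b,0).
\end{equation}
The constant $u_b\ge0$ is the speed of the wall. Prandtl's theory predicts that, for small $\e$, such a flow consists of an Euler flow and a layer of width $\sqrt\e$ which adjusts the tangential velocity to $u_b$.

Guo and Nguyen \cite{GN} proved this for a short moving plate. Iyer \cite{Iy} proved it for \eqref{NS}, with one order of correctors, when $u_b>0$ and $\theta_0$ is small. A flat plate at rest was treated on short intervals by Guo and Iyer \cite{GI} and by Gao and Zhang \cite{GZ,GZ2}. The paper \cite{GZ} allows any length if the layer is concave, and Iyer and Masmoudi \cite{IM} treat the infinite plate near the Blasius layer. Results for curved walls at rest include convergent channels under a geometric condition \cite{GX} and short pipes \cite{GLMZ}. Flows which are periodic in $\omega$, with wall velocity near a nonzero constant, are constructed in \cite{FGLT,PZ}. There the Euler flow is selected by the Prandtl--Batchelor principle and the layer is small.

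In this paper we remove both the smallness of $\theta_0$ and the condition $u_b\neq0$ from the result of \cite{Iy}. The layer need not be small, monotone or concave. Curvature produces an obstruction which is absent for a flat shear flow: the linearized Euler equations can be resonant on a long sector. We determine the resonant angles, and we construct solutions at these angles as well.

\subsection{Boundary Layer Expansion}

Let $u_e^0(r)e_\omega$ be the Euler flow. Set
\[
x=\omega,\quad y=\log r,\quad h=\sqrt\e,\quad Y=y/h,\quad W(y)=ru_e^0(r),\quad u_e=W(0).
\]
Throughout the paper we assume
\begin{equation}\label{W}
\inf W>0,\qquad |W^{(k)}|\le C_kW\quad(k\ge1).
\end{equation}
We call $u_e^0$ \emph{asymptotically constant} if it has a positive lower bound and all its derivatives decay exponentially in $r$. This is the class used in \cite{Iy}, and it satisfies \eqref{W}. So do rigid rotation and the potential vortex.

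From now on $\nabla$ and $\Delta$ are the flat operators in $(x,y)$; see \cite{PZ} for a similar use of these variables. Introduce the stream function by $(rU,rV)=(\Psi_y,-\Psi_x)$. Since $\Omega$ is simply connected, the equations in \eqref{NS} are equivalent to the vorticity equation
\begin{gather}
\cN(\Psi):=W^{-1}\big(Q(\Psi,\Psi)-\e\cB\Psi\big)=0,\label{vort}\\
Q(f,g)=f_y\Delta g_x-f_x(\p_y-2)\Delta g,\qquad \cB=(\Delta-4\p_y+4)\Delta.\nonumber
\end{gather}
Direct differentiation gives
\begin{equation}\label{dd}
Q(f,f)=\p_x(\p_y-1)(f_y^2-f_x^2)+(\p_x^2-\p_y^2+2\p_y)(f_xf_y).
\end{equation}
The Euler flow has stream function $\psi_e^0=\int_0^yW$. The linearized Euler operator is
\[
\cL_e=\p_x(\Delta-q),\qquad q=b'+b^2-2b,\qquad b=W'/W.
\]

Let $\cE$ be the space of smooth functions on $[0,\theta_0]\times[0,\infty)$ which are bounded together with all their derivatives. Let $\cP$ be the subspace on which the function and all its derivatives decay faster than any power of the second variable. We use the ansatz
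\begin{equation}\label{ansatz}
\Psi\sim\sum_{j\ge0}\big(h^j\psi_e^j(x,y)+h^{j+1}\psi_p^j(x,Y)\big),\qquad \psi_e^j\in\cE\ (j\ge1),\quad\psi_p^j\in\cP.
\end{equation}
Insert it into \eqref{vort}. In each term containing a layer factor, expand the other factors in powers of $y=hY$. This gives
\begin{equation}\label{formal}
\cN(\Psi)\sim\sum_{j\ge1}h^jE_j(x,y)+\sum_{j\ge0}h^{j-1}P_j(x,Y),\qquad E_j\in\cE,\quad P_j\in\cP.
\end{equation}
The coefficient $P_j$ involves only the profiles of index at most $j$ and the wall value $\psi_e^{j+1}(x,0)$.

\subsection{Boundary Data}

On the wall we require
\begin{equation}\label{wall}
\psi_e^{j+1}=-\psi_p^j\ \ (j\ge0),\qquad \p_Y\psi_p^0=u_b-u_e,\qquad \p_Y\psi_p^j=-\p_y\psi_e^j\ \ (j\ge1).
\end{equation}
A \emph{Prandtl layer} is a function $u_p^0\in\cP$ such that $\bar u=u_e+u_p^0$ and $\bar v=-\int_0^Y\bar u_x$ satisfy
\begin{equation}\label{Pr}
\bar u\bar u_x+\bar v\bar u_Y=\bar u_{YY},\qquad \bar u(x,0)=u_b,\qquad \bar u\ge c\min(1,Y)
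\end{equation}
for some $c>0$. We put $\psi_p^0=-\int_Y^\infty u_p^0$. The equation $P_0=0$ is then the $Y$-derivative of the Prandtl equation.

\emph{Profiles of order $N$} consist of a Prandtl layer and correctors $\psi_e^j,\psi_p^j$, $1\le j\le N$, which satisfy \eqref{wall} and $E_j=P_j=0$ for $j\le N$. Any such correctors are allowed. They define
\[
\Psi_N=\sum_{j=0}^N\big(h^j\psi_e^j(x,y)+h^{j+1}\psi_p^j(x,y/h)\big)-h^{N+1}\psi_p^N(x,0)\chi(y),
\]
with velocity $(U_N,V_N)$. Here $\chi\in C_c^\infty([0,1))$ is a fixed cutoff equal to one near $0$. On the wall, $\Psi_N=0$ and $\p_y\Psi_N=u_b$. The exact solution will satisfy
\begin{equation}\label{bc}
\Psi=\Psi_N,\quad\nabla\Psi=\nabla\Psi_N\qquad\text{on }\{y=0\}\cup\{x=0\}.
\end{equation}

\subsection{Main Result}

Write $D=(0,L)\times(0,\infty)$ and $D_j=D\cap\{|y-j|<1\}$ for integers $j\ge0$. In the main results, $L=\theta_0$.

\begin{definition}
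With $\nu_j=\e/W(j)$, let
\[
\|\phi\|_Z=\sup_j\Big(\|\phi\|_{H^1(D_j)}+\nu_j^{1/2}\|\phi\|_{H^2(D_j)}+\nu_j^{3/2}\|\phi\|_{H^3(D_j)}\Big).
\]
The Banach space $Z_0$ consists of the functions of finite norm with $\phi=0$ and $\nabla\phi=0$ on $\p D$.
\end{definition}

\begin{theorem}\label{main}
Let $\theta_0>0$, $u_b\ge0$ and $N\ge1$ be arbitrary, and let profiles of order $N$ be given. For all small $\e$ there is a solution of \eqref{NS}, \eqref{bc} such that
\begin{equation}\label{mainest}
\|\Psi-\Psi_N\|_Z\le C\e^{(N+1)/2}.
\end{equation}
In particular, $|U-U_N|+|V-V_N|\le C_s\e^{N/2-s}u_e^0(r)$ on $\overline\Omega$ for $0<s\le\frac12$.
\end{theorem}

The existence of profiles places no restriction on $\theta_0$ or $N$; see Theorem \ref{approx}. In Theorem \ref{main} the outflow velocity obeys the stated estimate but is not prescribed. To say when it can be prescribed, let $\cH=-\p_y^2+q$ on $L^2(0,\infty)$, with domain $H^2\cap H_0^1$. For $f$ in this domain,
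\begin{equation}\label{pos}
\langle(\cH+1)f,f\rangle=\int_0^\infty|f'-(b-1)f|^2,\qquad\text{so}\qquad \spec\cH\subset[-1,\infty).
\end{equation}
We call $\theta_0$ \emph{resonant} if $-(2\pi n/\theta_0)^2\in\spec\cH$ for some integer $n\ge1$.

\begin{theorem}\label{dir}
Let $u_b\ge0$, and let profiles of order $N\ge2$ be given. The following are equivalent.
\begin{enumerate}
\item[(i)] The angle $\theta_0$ is not resonant.
\item[(ii)] There are $c,C,\e_0>0$ with the following property. Let $\e<\e_0$, and let $g$ be smooth, with $g=g_y=0$ on the wall and $\|g\|_{C^4(\overline D)}\le c\e$. Then \eqref{NS} has a solution with
\[
\Psi-\Psi_N-g\in Z_0,\qquad\|\Psi-\Psi_N\|_Z\le C\big(\e^{(N+1)/2}+\|g\|_{C^4}\big).
\]
\end{enumerate}
When they hold, the solution is unique among those with $\|\Psi-\Psi_N-g\|_Z\le c_1\e$, for some $c_1>0$. They hold for every $\theta_0<2\pi$. If $u_e^0$ is asymptotically constant, they fail for every $\theta_0\ge2\pi$.
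\end{theorem}

For the Taylor--Couette flows $u_e^0=Ar+B/r$ we have $q=0$, so no angle is resonant.

\begin{corollary}[Inviscid limit]\label{cor}
Let $u_e^0$ be asymptotically constant, $\theta_0>0$ and $u_b\ge0$.
\begin{enumerate}
\item[(a)] For every Prandtl layer there are solutions of \eqref{NS} such that, for all $2<p<\infty$,
\[
\Big|U-u_e^0-u_p^0\Big(\omega,\frac{r-1}{\sqrt\e}\Big)\Big|+|V|\le C\sqrt\e,\qquad
\|(U-u_e^0,V)\|_{L^p(r\,dr\,d\omega)}\le C_p\e^{\frac1{2p}}.
\]
No solution of \eqref{NS} has $(U-u_e^0,V)\in L^2(r\,dr\,d\omega)$.
\item[(b)] For $N=1$ and every $\delta<1$, the solution of Theorem \ref{main} satisfies
\[
\|(U-U_1,V-V_1)\|_{L^2(r^\delta dr\,d\omega)}\le C_\delta\e.
\]
For every solution of \eqref{NS}, this norm is at least $c_\delta\e$, with $c_\delta>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{Iy} the bound in (b) is $\e^{3/4+\gamma}$ and the uniform rate is $\e^{1/4+\gamma/2}$, where $\gamma<\frac14$. The $L^p$ statement in (a) is proved there for $p\ge4$. Thus we reach the endpoint $\gamma=\frac14$ and show that it cannot be passed.

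The formulations differ in three ways. We do not impose the stress-free outflow condition of \cite{Iy}. Our norm loses a factor $\nu_j^{-1/2}$ on tangential derivatives of the velocity, whereas the norm of \cite{Iy} does not. Finally, our profiles are smooth up to the corners, which is a compatibility condition on their data. We make no claim for $u_b<0$.
\end{remark}

\subsubsection*{Function Space Preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(D)$, and put
\[
\sigma=\min(1,y/h),\qquad\rho=h+\langle y/h\rangle^{-2}.
\]
The Poincar\'e inequality in $x$ and Hardy's inequality $\|\varphi/y\|\le2\|\varphi_y\|$ are used freely. Let $\eta_j(y)=\eta(y-j)$, with $\eta\in C_c^\infty(-1,1)$, be a partition of unity. Test functions and forces are measured by
\begin{gather*}
\|\varphi\|_T=\|\nabla\varphi\|+\|(\sigma\e/W)^{1/2}\nabla^2\varphi\|,\qquad
\|f\|_*=\sup\{\langle f,\varphi\rangle:\varphi\in H^2\cap H_0^1,\ \|\varphi\|_T\le1\},\\
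\|f\|_F=\sup_j\big(\|\eta_jf\|_*+\nu_j^{1/2}\|\eta_jf\|_{H^{-1}}\big).
\end{gather*}
Let $[f]$ be the infimum of $\sup_j\sum_i\|f_i\|_{L^2(D_j)}$ over all decompositions $f=f_0+\p_xf_1+\p_yf_2$. Then $\|f\|_*\lesssim\|f\|_{H^{-1}}$ and $\|f\|_F\lesssim[f]$.

\subsubsection*{Outline of Proof}

\paragraph{Step I: Construction of Approximate Solutions.}
For $K\ge1$, a smooth function $\Psi_s$ on $\overline D$ is \emph{$K$-admissible} if $\p_y\Psi_s$ is constant on the wall and
\begin{equation}\label{adm}
\frac{\p_y\Psi_s}{W}\ge\frac\sigma K,\qquad
|\p_x^i\p_y^k(\Psi_s-\psi_e^0)|\le K\big(h+h^{1-k}\langle y/h\rangle^{-4}\big)\quad(i+k\le4).
\end{equation}

\begin{theorem}\label{approx}
A Prandtl layer on an interval $[0,\theta_1]$ extends to every longer interval. Every Prandtl layer, and every set of profiles of finite order, can be completed to profiles of all orders. For each $N\geq1$ and small $\e$, the function $\Psi_N$ is $K$-admissible with $K$ independent of $\e$, and $[\cN(\Psi_N)]\lesssim h^{N+1}$.
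\end{theorem}

\paragraph{Step II: Energy Estimate.}
In Steps II--V we assume:
\begin{equation}\label{H}
\text{either }L>\theta_0,\quad\text{or }L=\theta_0\text{ and }\theta_0\text{ is not resonant}.
\end{equation}
We add to the equation the feedback term
\[
\cK\phi(x,y)=\mathbf 1_{(\theta_0,L)}(x)\int_0^{\theta_0}\phi(x',y)\,dx'.
\]
It vanishes in the physical sector, and for $L>\theta_0$ it removes all resonances. Given a $K$-admissible $\Psi_s$ and $t\in[0,1]$, put
\begin{gather*}
\Psi_s^t=t\Psi_s+(1-t)\psi_e^0,\qquad \nu=\e(t/W+1-t),\qquad\|\phi\|_E=\|\nabla\phi\|+\|\sqrt\nu\,\nabla^2\phi\|,\\
\cL^t\phi=W^{-1}\big(Q(\Psi_s^t,\phi)+Q(\phi,\Psi_s^t)\big)-\nu\cB\phi-\cK\phi.
\end{gather*}
Then $\Psi_s^t$ is $K$-admissible, and $\cL^1+\cK$ is the linearization of $\cN$ at $\Psi_s$. In the next four theorems $\e$ is small, and the constants depend only on $W,K,\theta_0,L$.

\begin{theorem}\label{energy}
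For $t<1$ and $\phi\in H^3\cap H_0^2(D)$, we have $\|\phi\|_E\lesssim\|\phi\|+\|\cL^t\phi\|_*$.
\end{theorem}

The multiplier is the quotient of the stream function by the background speed. It was introduced by Gao and Zhang \cite{GZ}, following \cite{GN,GI}. We give it the weight $e^{-\lambda x}$, with $\lambda$ large, and leave the term $\|\phi\|$ for the next step.

\paragraph{Step III: Duality Estimate.}
\begin{theorem}\label{dual}
For $t<1$ and $\phi\in H^3\cap H_0^2(D)$, we have $\|\phi\|^2\lesssim\|\cL^t\phi\|_*\|\phi\|_E+h^{1/2}\|\phi\|_E^2$.
\end{theorem}

Here we test with a solution of the adjoint Euler problem, and this is where \eqref{H} enters. The combination of a G{\aa}rding inequality with duality is classical; compare \cite{Sc}.

\paragraph{Step IV: Linear Existence and Regularity.}
\begin{theorem}\label{lin}
If $\|f\|_F<\infty$, then $\cL^1\phi=f$ has a unique solution in $Z_0$, and $\|\phi\|_Z\lesssim\|f\|_F$.
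\end{theorem}

\paragraph{Step V: Nonlinear Analysis.}
\begin{theorem}\label{nl}
There are $c_0,c_1>0$ such that, if $[f]\le c_0\e$, the equation $\cL^1\phi+W^{-1}Q(\phi,\phi)=f$ has exactly one solution $\phi\in Z_0$ with $\|\phi\|_Z\le c_1\e$. It satisfies $\|\phi\|_Z\lesssim[f]$.
\end{theorem}

The existence statements are deduced in Section \ref{sec:nl}. The negative statements are proved in Section \ref{sec:sharp}.

\section{Function Spaces and Embedding Theorems}

The first lemma is the Hardy-type inequality of \cite{GI,GZ}.

\begin{lemma}\label{hardy}
For $g\in H^1(0,\infty)$ and $0<\tau\le1$,
\[
\int_0^\infty g^2\lesssim\tau\e\int_0^h\sigma g_y^2+\tau^{-2}\int_0^\infty\sigma^2g^2.
\]
\end{lemma}
\begin{proof}
Let $\ell=\tau h/2$. Applying $\int u^2\le4\int y^2u_y^2$ to a cutoff of $g$ gives $\int_0^\ell g^2\lesssim\int_0^{2\ell}y^2g_y^2+\int_\ell^{2\ell}g^2$. Now $y^2\le\tau\e\sigma$ for $y\le2\ell$, and $\sigma\ge\tau/2$ for $y\ge\ell$.
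\end{proof}

\begin{lemma}\label{cut}
Let $\zeta\in H^2(D)$ vanish on the wall, and set $\zeta^h=(1-\chi(y/h))\zeta$. Then
\[
\|\zeta^h-\zeta\|_{H^1}+h\|\zeta^h\|_{H^2}+\|\rho\zeta^h\|+\|\rho\nabla\zeta^h\|\lesssim h^{1/2}\|\zeta\|_{H^2}.
\]
\end{lemma}
\begin{proof}
By the trace theorem, the $L^2(0,L)$ norms of $\zeta(\cdot,y)$, $\nabla\zeta(\cdot,y)$ and $\zeta(\cdot,y)/y$ are at most $C\|\zeta\|_{H^2}$ for every $y$. Apply the product rule and integrate in $y$, using $\int\langle y/h\rangle^{-4}dy\lesssim h$.
\end{proof}

\begin{lemma}\label{emb}
For $0<s\le\frac12$,
\begin{equation}\label{sup}
\|\nabla\phi\|_{L^\infty(D_j)}\le C_s\nu_j^{-1/2-s}\|\phi\|_Z.
\end{equation}
For $\phi_1,\phi_2\in Z_0$,
\begin{equation}\label{bil}
\|W^{-1}(Q(\phi_1,\phi_2)+Q(\phi_2,\phi_1))\|_F\lesssim\e^{-1}\|\phi_1\|_Z\|\phi_2\|_Z.
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{sup} follows from $H^{2+s}\subset C^1$ and interpolation. For \eqref{bil}, polarization lets us take $\phi_1=\phi_2=\phi$ with $\|\phi\|_Z=1$. By \eqref{dd} and \eqref{sup},
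\[
\nu_j^{1/2}\|\eta_jW^{-1}Q(\phi,\phi)\|_{H^{-1}}\lesssim\nu_j^{1/2}W(j)^{-1}\|\nabla\phi\|_{L^\infty(D_j)}\|\phi\|_{H^2(D_j)}\lesssim\e^{-1}.
\]
Put $u=\nabla\phi$, which vanishes on $\p D$. On $D_j$ the Gagliardo--Nirenberg inequalities give $\int|u|^4\lesssim\|u\|_{L^2}^2\|u\|_{H^1}^2\lesssim\nu_j^{-1}$. On the rectangles $D_0,D_1$ which meet the wall, they also give
\[
h\int\frac{|u|^4}y\le h\|u/y\|_{L^2}\|u\|_{L^6}^3\lesssim h\|u\|_{L^2}\|u\|_{H^1}^3\lesssim\e^{-1}.
\]
Hence $\int_{D_j}|u|^4/\sigma\lesssim\nu_j^{-1}$ for all $j$. Pair \eqref{dd} with $\eta_j\varphi/W$, where $\varphi\in H^2\cap H_0^1$, and integrate by parts twice. There are no boundary terms, and the result is bounded by
\[
CW(j)^{-1}\Big(\int_{D_j}|u|^4/\sigma\Big)^{1/2}\nu_j^{-1/2}\|\varphi\|_T\lesssim\e^{-1}\|\varphi\|_T.\qedhere
\]
\end{proof}

\section{Construction of Approximate Solutions}

\subsection{Prandtl-0 Layer}

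Prandtl layers exist on short intervals for positive, compatible inflow data \cite{Iy,GI2}. We recall why they continue. In the von Mises variable $\xi=\int_0^Y\bar u$, the function $w=\bar u^2$ solves $w_x=\sqrt w\,w_{\xi\xi}$.

If $u_b>0$, the maximum principle keeps $w$ between two positive constants. The equation is then uniformly parabolic, and its solution is smooth for all $x$ \cite{LSU}.

If $u_b=0$, then \eqref{Pr} gives $\bar u>0$ for $Y>0$, $\bar u_Y(0,0)>0$ and $\bar u_{YY}=O(Y^2)$. For such inflow data and zero pressure gradient, Oleinik's theory \cite[Section 2.1]{OS} gives a unique bounded solution for all $x>0$. It is positive for $Y>0$ and has positive wall shear. By the main theorem of \cite{WZ}, it is smooth up to the wall for $x>0$.

In both cases, $\pm C_ne^{C_nx}\langle\xi\rangle^{-n}$ are barriers for $w-u_e^2$ on bounded $x$-intervals. For large $\xi$ the equation is therefore uniformly parabolic, and interior estimates give the same decay for all derivatives. This proves the first assertion of Theorem \ref{approx}.

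\subsection{Euler Correctors}

\begin{lemma}\label{euler}
\begin{enumerate}
\item[(a)] For $f\in\cE$ and smooth $g(x)$, there is $\zeta\in\cE$ with $(\Delta-q)\zeta=f$ and $\zeta(x,0)=g(x)$.
\item[(b)] Suppose $f=0$ and $g=0$. If $\beta\in C_b^\infty([0,\infty))$ vanishes near $0$, we can also require $\zeta(0,y)=\beta(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After subtracting $g\chi(y)$, we may assume $g=0$. Extend $f$ smoothly, with compact support in $x$ inside an open interval of length $\Lambda$. A Fourier expansion gives
\[
f=\sum_{n\in\mathbb Z}e^{\mu_nx}f_n(y),\qquad\mu_n=1+i(2n+1)\pi/\Lambda,
\]
where $f_n$ decays rapidly with $n$ in each $C_b^k$. Since $|\operatorname{Im}\mu_n^2|\gtrsim\langle n\rangle$, the resolvent $(\mu_n^2-\cH)^{-1}$ has norm $O(\langle n\rangle^{-1})$ on $L^2$. By the energy identity it is uniformly bounded from $L^2$ to $H^1$.

Conjugation by $m=\operatorname{sech}(\kappa(y-y_0))$ changes $\cH$ by a first-order operator of size $O(\kappa)$. So for a small fixed $\kappa$, and $f_n\in L^2$, the solution of $(\mu_n^2-\cH)\zeta_n=f_n$ satisfies $\|m\zeta_n\|_{H^1}\lesssim\|mf_n\|_{L^2}$, uniformly in $n$ and $y_0$. In particular $\|\zeta_n\|_\infty\lesssim\|f_n\|_\infty$. Truncation and passage to the limit give such a solution for every bounded $f_n$. The differential equation bounds its derivatives with a polynomial loss in $n$. Take $\zeta=\operatorname{Re}\sum e^{\mu_nx}\zeta_n$.

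(b) Borel's construction gives $\zeta_0\in\cE$, vanishing near the wall, with Taylor series $\sum x^{2k}(q-\p_y^2)^k\beta/(2k)!$ at $x=0$. Then $(\Delta-q)\zeta_0$ is flat at $x=0$, so its odd extension in $x$ is smooth. Apply (a) to this extension on $[-\theta_0,\theta_0]$, with zero wall value. Subtract the odd part of the solution from $\zeta_0$.
\end{proof}

\subsection{Prandtl Correctors}

The linearized Prandtl operator is
\[
\cL_p\phi=\bar u\phi_{xY}+\bar u_x\phi_Y+\bar v\phi_{YY}-\bar u_Y\phi_x-\phi_{YYY}.
\]

\begin{lemma}\label{prandtl}
For $f\in\cP$ and smooth $g(x)$, there is $\phi$ with $\phi_Y\in\cP$, $\cL_p\phi=f$, $\phi(x,0)=0$ and $\phi_Y(x,0)=g(x)$.
\end{lemma}
\begin{proof}
After subtracting $gY\chi(Y)$, we may assume $g=0$. We use the linearized von Mises unknown $z=\bar u\phi_Y-\bar u_Y\phi$, which also appears in \cite{Iy}. The identity $\bar u\bar u_{xY}+\bar v\bar u_{YY}=\bar u_{YYY}$ gives
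\begin{equation}\label{zeq}
\cL_p\phi=z_x-\Big(\frac{z_Y}{\bar u}\Big)_Y+\frac{\bar v}{\bar u}z_Y-\frac{\bar u_{YY}}{\bar u^2}z.
\end{equation}
The functions $\log(\bar u/\bar u(0,\cdot))$, $\bar v/\bar u$ and $\bar u_{YY}/\bar u^2$ lie in $\cE$. For $u_b=0$ this holds because $\bar v$ and $\bar u_{YY}$ are $O(Y^2)$. Extend these three functions, and $f$, smoothly to $x\ge-1$, with $f=0$ near $x=-1$.

The spatial part of \eqref{zeq} defines a smooth family of bounded forms on
\[
\mathcal V=\Big\{z\in H_0^1(0,\infty):\int z_Y^2/\bar u(0,Y)\,dY<\infty\Big\},
\]
which are coercive up to a multiple of the $L^2$ norm. For such forms, and a smooth $L^2$-valued source vanishing near the initial time, the parabolic problem with zero initial value has a unique solution, and this solution is smooth in $x$ with values in $\mathcal V$ \cite[\S\S26--27]{Wl}. Conjugation by a positive weight equal to $1$ near $0$ and to $Y^n$ for large $Y$ preserves these hypotheses. By uniqueness, $z$ has the same regularity with every polynomial weight.

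The equation now shows inductively that $z$ and $z_Y/\bar u$ are smooth in $x$ with values in every weighted $H^k$. So both lie in $\cP$. Since $z(x,0)=0$, we also have $z/\bar u^2\in\cP$. The function $\phi=\bar u\int_0^Yz/\bar u^2$ has the required properties.
\end{proof}

\subsection{Estimates on Profile Errors}

\begin{proof}[End of the proof of Theorem \ref{approx}]
Suppose the profiles of index less than $j$ are known. We have
\[
E_j=\cL_e\psi_e^j+W^{-1}\Big(\sum_{0<i<j}Q(\psi_e^i,\psi_e^{j-i})-\cB\psi_e^{j-2}\Big),\qquad\psi_e^{-1}=0.
\]
The last term lies in $\cE$ by \eqref{W}. Integrate in $x$ and apply Lemma \ref{euler}(a). This solves $E_j=0$ with the wall value in \eqref{wall}.

Next put $\phi=\psi_p^j-\psi_p^j(x,0)$. By \eqref{wall}, the terms of $u_eP_j$ containing $\psi_p^j$ or $\psi_e^{j+1}(x,0)$ are
\[
\bar u\phi_{xYY}+\bar u_{xY}\phi_Y+\bar v\phi_{YYY}-\bar u_{YY}\phi_x-\phi_{YYYY}=\p_Y\cL_p\phi.
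\]
The other terms are known elements of $\cP$. Integrate from $Y=\infty$, apply Lemma \ref{prandtl}, and set $\psi_p^j=-\int_Y^\infty\phi_Y$.

The function $\Psi_N$ is a finite sum of the form \eqref{ansatz}. After division by $W$, all outer factors in $\cN(\Psi_N)$ lie in $\cE$. Taylor's formula therefore gives
\[
\cN(\Psi_N)=h^{N+1}e(x,y)+h^Np(x,y/h)=h^{N+1}\Big(e-\p_y\int_{y/h}^\infty p\,dY\Big),
\]
with $e$ and $p$ bounded in $\cE$ and $\cP$ uniformly in $h$. Hence $[\cN(\Psi_N)]\lesssim h^{N+1}$.

The upper bounds in \eqref{adm} are immediate. The function $\p_y\Psi_N-W-u_p^0$ vanishes on the wall, is $O(h)$, and has bounded $y$-derivative. It is thus $O(h\sigma)$. Consequently $\p_y\Psi_N=\bar u+O(h^{1/2}\sigma)$ for $y\le h^{1/2}$, and $\p_y\Psi_N=W+O(h)$ for $y\ge h^{1/2}$. This gives the lower bound.
\end{proof}

\section{Energy Estimates}

Write $\cL=\cL^t$, $a=\p_y\Psi_s^t/W$, $v=-\p_x\Psi_s^t/W$ and $\alpha=a-1$. Differentiation verifies that
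\begin{equation}\label{form}
\begin{gathered}
\cL\phi=(\p_y+b)A_1+\p_xA_2+A_3-\nu\cB\phi-\cK\phi,\\
A_1=a\phi_{xy}+a_x\phi_y-(a_y+ba)\phi_x+v\phi_{yy},\\
A_2=a\phi_{xx}-a_x\phi_x+v\phi_{xy}-v_x\phi_y,\qquad
A_3=2(a_y+ba-v_x)\phi_x-2v\Delta\phi.
\end{gathered}
\end{equation}
We have $\e/W\lesssim\nu\lesssim\e$ and $|\nu^{(k)}|\lesssim\nu$. From \eqref{adm}, $\sigma\lesssim a\lesssim1$ and
\begin{equation}\label{coef}
\begin{gathered}
|\alpha|+|a_x|+|a_{xx}|+|\nabla v|\lesssim\rho,\qquad|a_y|+|a_{xy}|\lesssim\rho(1+1/y),\qquad|v|\lesssim h/W\lesssim\sqrt\nu,\\
h|\nabla a|+\e|\nabla^2a|\lesssim1,\qquad h|\nabla^2a|+\e|\nabla^3a|\lesssim1+1/y.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{crude}
\sqrt\nu\,(|A_1|+|A_2|+|A_3|)+|A_2-a\phi_{xx}|\lesssim|\nabla\phi|+\sqrt\nu\,|\nabla^2\phi|.
\end{equation}
These formulas hold for all $t\in[0,1]$.

We now prove Theorem \ref{energy}. Let $G=\phi/a$. If $a>0$ on the wall, then $G\in H_0^2$. If $a=0$ on the wall, then $a_y>0$ there. In that case the formula $\phi/y=\int_0^1\phi_y(x,sy)\,ds$ shows that $G\in H^2\cap H_0^1$, and that $\phi_{yy}=2a_yG_y$ on the wall. In both cases $\nabla G=0$ at $x=0$ and $x=L$. Put
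\[
M=|\nabla G|+(1+1/y)|G|,\qquad S=\sqrt{\nu a}\,|\nabla^2G|,\qquad X=\|\nabla G\|+\|S\|.
\]
By \eqref{coef},
\begin{equation}\label{MS}
|\nabla\phi|\lesssim M,\qquad\sqrt\nu\,|\nabla^2\phi|\lesssim M+S,\qquad\|\phi\|_E\lesssim X.
\end{equation}
Let $w=e^{-\lambda x}$ and $\|f\|_w=\|\sqrt wf\|$. Hardy's inequality gives $\|M\|_w\lesssim\|\nabla G\|_w+\|G\|$. We denote by $\mathcal R$ any quantity bounded by
\[
C\|M\|_w\big(\|M\|_w+\|S\|_w\big)+C_\lambda\big(\|G\|+hX\big)X,
\]
where $C$ is independent of $\lambda$. Pair \eqref{form} with $-wG$. The term $\cK\phi$ contributes $\mathcal R$.

\subsection*{Step I: Profile Terms}

The singular term $a_yG_x$ cancels in
\[
a\phi_{xy}-a_y\phi_x=a^2G_{xy}+aa_xG_y+(aa_{xy}-a_xa_y)G.
\]
Therefore $|A_1-a^2G_{xy}|+|A_2-a^2G_{xx}|\lesssim M+S$. Also $|A_3G|\lesssim M(M+S)$. The profile terms contribute
\begin{align}
&\int w\big[A_1(G_y-bG)+A_2(G_x-\lambda G)-A_3G\big]\nonumber\\
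&\qquad=\int wa^2\Big[\tfrac12\p_x|\nabla G|^2-bGG_{xy}-\lambda GG_{xx}\Big]+\mathcal R
=\frac\lambda2\|a\nabla G\|_w^2+\lambda\|aG_x\|_w^2+\mathcal R.\label{conv}
\end{align}
In the last equality each term was integrated by parts once in $x$.

\subsection*{Step II: Viscous Terms}

For $\zeta=\nu wG$, integration by parts gives
\[
\langle\cB\phi,\zeta\rangle=\int\big[\nabla^2\phi:\nabla^2\zeta+4\Delta\phi\,(\zeta_y+\zeta)\big]+\int_{y=0}\phi_{yy}\zeta_y.
\]
Set $\Gamma=\int_{y=0}\nu wa_yG_y^2$. In both cases described above, $\Gamma\ge0$ and the wall integral equals $2\Gamma$. By \eqref{MS}, the interior terms without two derivatives on $G$ are at most $C_\lambda hX^2$. The remaining term is
\begin{align*}
\int\nu w\nabla^2\phi:\nabla^2G
&=\|S\|_w^2+\int\nu w\nabla a\cdot\nabla|\nabla G|^2+\int\nu wG\,\nabla^2a:\nabla^2G\\
&=\|S\|_w^2-\Gamma-\int\nabla\cdot(\nu w\nabla a)\,|\nabla G|^2-\sum_{i,k}\int\p_i(\nu wG\,\p_{ik}a)\,\p_kG.
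\end{align*}
The last two integrals are $\mathcal R$, by the second line of \eqref{coef}. Hence
\begin{equation}\label{visc}
\langle\nu\cB\phi,wG\rangle=\|S\|_w^2+\Gamma+\mathcal R.
\end{equation}

\subsection*{Step III: Absorption}

We have $\|wG\|_T\le C_\lambda X$. Adding \eqref{conv} and \eqref{visc}, and using Young's inequality, gives
\[
\frac\lambda2\|a\nabla G\|_w^2+\frac34\|S\|_w^2\le C\|\nabla G\|_w^2+C_\lambda\big(\|G\|+hX+\|\cL\phi\|_*\big)X.
\]
Lemma \ref{hardy}, applied for each $x$, gives $\|\nabla G\|_w^2\lesssim\tau\|S\|_w^2+\tau^{-2}\|a\nabla G\|_w^2$. Fix first $\tau$ small and then $\lambda$ large. We obtain $X\lesssim\|G\|+hX+\|\cL\phi\|_*$. Since $\rho\lesssim h(1+1/y)$, we also have $\|G-\phi\|=\|\alpha G\|\lesssim hX$. Taking $h$ small and using \eqref{MS} proves Theorem \ref{energy}.

\section{Duality Estimate}

\subsection*{Step I: The Adjoint Euler Problem}

\begin{lemma}\label{adj}
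Assume \eqref{H}. For $g\in H_0^1(D)$ there is $\varphi$ such that
\[
-\cL_e\varphi-\cK^*\varphi=g,\quad\varphi|_{\p D}=0,\quad\varphi_x|_{x=L}=0,\qquad\|\varphi\|_{H^2}+\|\varphi_x\|_{H^2}\lesssim\|g\|_{H^1}.
\]
\end{lemma}
\begin{proof}
We have $\cL_e=\p_x(\p_x^2-\cH)$, and the form domain of $\cH$ is $H_0^1$. By the spectral theorem it suffices to solve, for $\mu\in\spec\cH$,
\begin{equation}\label{ode}
-\varphi'''+\mu\varphi'-\cK^*\varphi=g,\qquad\varphi(0)=\varphi(L)=\varphi'(L)=0,
\end{equation}
with the following uniform bound for $z=\varphi'$ in $L^2(0,L)$:
\begin{equation}\label{odeest}
\|z''\|+\langle\mu\rangle^{1/2}\|z'\|+\langle\mu\rangle\|z\|\lesssim\langle\mu\rangle^{1/2}\|g\|.
\end{equation}

Problem \eqref{ode} is Fredholm of index zero. If $\varphi$ is in its kernel, then $f(x)=\varphi(L-x)$ satisfies
\[
f'''-\mu f'=\mathbf 1_{(L-\theta_0,L)}\int_0^{L-\theta_0}f,\qquad f(0)=f'(0)=f(L)=0.
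\]
Let $s_\mu(x)=(\cosh(\sqrt\mu\,x)-1)/\mu$, with $s_0=x^2/2$. Duhamel's formula gives
\[
0=f(L)=f''(0)\Big(s_\mu(L)+\int_0^{L-\theta_0}s_\mu\int_0^{\theta_0}s_\mu\Big).
\]
For every real $\mu$, the function $s_\mu$ is nonnegative and has isolated zeros. So the bracket is positive if $L>\theta_0$. If $L=\theta_0$, it vanishes exactly when $\mu=-(2\pi n/\theta_0)^2$ with $n\ge1$. Under \eqref{H} the kernel is therefore trivial. Continuity in $\mu$ gives \eqref{odeest} on compact subsets of $\spec\cH$.

By \eqref{pos}, it remains to consider $\mu=k^2$ with $k$ large. Then $-z''+k^2z=\tilde g:=g+\cK^*\varphi$, with $z(L)=0$ and $\int z=0$. Write $z=z_0+cz_1$, where $z_0$ is the solution with zero boundary values and $z_1=\sinh(k(L-x))/\sinh(kL)$. We have
\[
\|z_0''\|+k\|z_0'\|+k^2\|z_0\|\lesssim\|\tilde g\|,\qquad\int_0^Lz_1\gtrsim k^{-1},\qquad\|z_1^{(i)}\|\lesssim k^{i-1/2}.
\]
The condition $\int z=0$ gives $|c|\lesssim k^{-1}\|\tilde g\|$. So the left side of \eqref{odeest} is at most $Ck^{1/2}(\|g\|+\|z\|)$, and the last term is absorbed.
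\end{proof}

To prove Theorem \ref{dual}, normalize $\|\phi\|_E=1$ and apply Lemma \ref{adj} with $g=\phi$. Then $\|\varphi\|_{H^2}+\|\varphi_x\|_{H^2}\lesssim1$. Since $\phi\in H^3\cap H_0^2$, integration by parts gives
\begin{equation}\label{dualid}
\langle(\cL_e-\cK)\phi,\varphi\rangle=\|\phi\|^2.
\end{equation}
For $\zeta\in H^2\cap H_0^1$ define
\[
I(\zeta)=-\int\big[A_1(\zeta_y-b\zeta)+A_2\zeta_x-A_3\zeta+\zeta\,\cK\phi\big]-\int\big[\nabla^2\phi:\nabla^2(\nu\zeta)+4\Delta\phi\,(\p_y+1)(\nu\zeta)\big].
\]
If $\zeta\in H_0^2$, then $I(\zeta)=\langle\cL\phi,\zeta\rangle$. The normal derivative of $\varphi$ need not vanish on the wall or at the inflow. We correct it in these two places.

\subsection*{Step II: The Wall}

Lemma \ref{cut} applies to both $\varphi$ and $\varphi_x$. For $\zeta\in H^2\cap H_0^1$ we have $\langle\Delta\phi_x,\zeta\rangle=\int\nabla\phi\cdot\nabla\zeta_x$. Hence replacing $\varphi$ by $\varphi^h$ changes the left side of \eqref{dualid} by $O(h^{1/2})$. The second integral in $I(\varphi^h)$ is at most $Ch\|\varphi^h\|_{H^2}\lesssim h^{1/2}$.

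Let $A_i^0$ be the expression $A_i$ with $a=1$ and $v=0$, so that $\cL_e\phi=(\p_y+b)A_1^0+\p_xA_2^0+A_3^0$. Then
\begin{align*}
A_1-A_1^0&=\p_x(\alpha\phi_y-a_y\phi)+\p_y(v\phi_y)+a_{xy}\phi-b\alpha\phi_x-v_y\phi_y,\\
A_2-A_2^0&=\p_x(\alpha\phi_x+v\phi_y)-2a_x\phi_x-2v_x\phi_y,\\
A_3-A_3^0&=2\p_x(a_y\phi-v\phi_x)-2\p_y(v\phi_y)-2a_{xy}\phi+2b\alpha\phi_x+2v_y\phi_y.
\end{align*}
Each difference has the form $R_0+\p_xR_1+\p_yR_2$, where $R_1$ and $R_2$ vanish on $\p D$. By \eqref{coef} and Hardy's inequality, $\|R_0/\rho\|+\|R_1/\rho\|+\|R_2/h\|\lesssim1$. After integration by parts, the contribution of these differences to $I(\varphi^h)$ is at most
\[
C\big(\|\rho\varphi^h\|+\|\rho\nabla\varphi^h\|+\|\rho\nabla\varphi_x^h\|+h\|\varphi^h\|_{H^2}\big)\lesssim h^{1/2}.
\]
Thus
\begin{equation}\label{Iwall}
I(\varphi^h)=\|\phi\|^2+O(h^{1/2}).
\end{equation}

\subsection*{Step III: The Inflow}

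Set
\[
\zeta=\chi(x/L)\varphi_x^h,\qquad J=e^{-x/\nu(y)},\qquad\beta=\nu(J-1)\zeta.
\]
Since $t<1$, the function $\nu$ has a positive lower bound, so $\beta\in H^2$. At $x=0$ we have $\beta=0$ and $\beta_x=-\varphi_x^h$. Therefore $\varphi^h+\beta\in H_0^2$.

By Lemma \ref{cut} and Sobolev embedding, $\|\zeta\|_{H^1}+\|\zeta\|_\infty+h^{1/2}\|\zeta\|_{H^2}\lesssim1$. Since $\int_0^LJ^2dx\le\nu$,
\begin{equation}\label{J}
\|\nu^{-1/2}J\zeta\|^2\le\int\sup_x\zeta^2\,dy\lesssim1,\qquad
\|\rho\nu^{-1/2}J\zeta\|^2\le\int\rho^2\sup_x\zeta^2\,dy\lesssim h.
\end{equation}
Write $|\zeta|_k=\sum_{i\le k}|\nabla^i\zeta|$. The $y$-derivatives of $J$ are uniformly bounded, so
\[
|\beta|+|\beta_y|+|\beta_x+J\zeta|\lesssim\nu|\zeta|_1,\qquad|\nabla\beta_y|+|\beta_{xx}-J\zeta/\nu|\lesssim|\zeta|_2.
\]
These bounds and \eqref{J} give $\|\varphi^h+\beta\|_T\lesssim1$. By \eqref{crude},
\[
I(\beta)=-\int\phi_{xx}(a\beta_x+\nu\beta_{xx})+O\Big(\|\nu^{-1/2}(|\beta|+|\beta_y|)\|+\|\beta_x\|+h\|\nabla\beta_y\|\Big).
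\]
The error is $O(h^{1/2})$. In the integral the leading terms cancel:
\[
a\beta_x+\nu\beta_{xx}=-\alpha J\zeta+O(\nu|\zeta|_2).
\]
Since $\|\sqrt\nu\,\phi_{xx}\|\le1$, estimate \eqref{J} now gives $I(\beta)=O(h^{1/2})$. Together with \eqref{Iwall},
\[
\|\phi\|^2=\langle\cL\phi,\varphi^h+\beta\rangle+O(h^{1/2})\lesssim\|\cL\phi\|_*+h^{1/2}.
\]
This proves Theorem \ref{dual}.

\section{Linearized Existence and Uniqueness}

For small $\e$, Theorems \ref{energy} and \ref{dual} give
\begin{equation}\label{apriori}
\|\phi\|_E\lesssim\|\cL^t\phi\|_*,\qquad\phi\in H^3\cap H_0^2(D).
\end{equation}
Letting $t\to1$ for fixed $\phi$ shows that this holds for all $t\in[0,1]$. We deduce Theorem \ref{lin}.

\subsection*{Step I: High Regularity}

On a convex polygon, $\Delta^2:H^3\cap H_0^2\to H^{-1}$ is an isomorphism \cite[Section 7.3]{Gr}. Suppose $\phi\in H^2_{\rm loc}(\overline D)$ vanishes with its gradient on $\p D$. Apply this result to $\eta_j\phi$ on $D_j$, and express $\nu\Delta^2\phi$ through \eqref{form}. By \eqref{crude},
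\begin{equation}\label{H3}
\nu(j)^{3/2}\|\eta_j\phi\|_{H^3}\lesssim\nu(j)^{1/2}\|\eta_j\cL^t\phi\|_{H^{-1}}+\|\phi\|_{H^1(D_j)}+\nu(j)^{1/2}\|\phi\|_{H^2(D_j)}.
\end{equation}
The same localization, with the Lax--Milgram lemma, shows that $\Delta^2:H^3\cap H_0^2(D)\to H^{-1}(D)$ is an isomorphism.

\subsection*{Step II: Solvability for $t<1$}

By \eqref{apriori} and \eqref{H3}, the operators $\cL^t:H^3\cap H_0^2\to H^{-1}$ are bounded below, uniformly for $t$ in compact subsets of $[0,1)$ when $\e$ is fixed. They depend affinely on $t$. By the method of continuity, they are all invertible if $\cL^0=\cL_e-\cK-\e\cB$ is onto.

Suppose $\varphi\in H_0^1$ annihilates the range of $\cL^0$, which is closed. The operator $\cL^0+\e\Delta^2$ is bounded from $H^2$ to $H^{-1}$. Hence, for $\phi\in H^3\cap H_0^2$,
\[
|\langle\Delta^2\phi,\varphi\rangle|\le C_{\e,\varphi}\|\phi\|_{H^2}\le C'_{\e,\varphi}\|\Delta^2\phi\|_{H^{-2}}.
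\]
It follows that $\varphi\in H_0^2$. The equation $(\cL^0)^*\varphi=0$ then gives $\varphi\in H^3$.

The reflection $x\mapsto L-x$ turns $(\cL^0)^*$ into $\cL_e-\widetilde\cK-\e\cB-8\e\p_y\Delta$. Here $\widetilde\cK=0$ if $L=\theta_0$. Otherwise $\widetilde\cK$ is $\cK$ with $\theta_0$ replaced by $L-\theta_0$. So \eqref{apriori} applies to the first three terms, and yields $\|\varphi\|_E\lesssim\e\|\Delta\varphi\|\lesssim h\|\varphi\|_E$. Thus $\varphi=0$.

\subsection*{Step III: Localization}

Let $m(y)$ be constant on $[0,1]$. It commutes with $\cK$. On $\{y\ge1\}$, the operator $\cL^t+\cK+\nu\cB$ is $a\Delta\p_x+v(\p_y-2)\Delta$ plus first-order terms with bounded coefficients, and $a,v$ are uniformly bounded in $C^1$. Therefore
\begin{equation}\label{comm}
\|\cL^t(m\phi)-m\cL^t\phi\|_{H^{-1}}\lesssim\sum_{k=1}^4\big\|m^{(k)}\big(|\phi|+|\nabla\phi|+\nu|\nabla^2\phi|\big)\big\|.
\end{equation}
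Choose $m$ comparable to $e^{-\kappa|y-j|}$, with $|m^{(k)}|\lesssim\kappa m$ for $1\le k\le4$. The right side is then at most $C\kappa\|m\phi\|_E$. Fix $\kappa$ small and apply \eqref{apriori} to $m\phi$. For $\phi\in H^3\cap H_0^2$ we get
\begin{equation}\label{loc}
\|\phi\|_{H^1(D_j)}+\nu_j^{1/2}\|\phi\|_{H^2(D_j)}\lesssim\|m\cL^t\phi\|_*\lesssim\sum_ie^{-\kappa|i-j|}\|\eta_i\cL^t\phi\|_*.
\end{equation}

Put $m_n=\sum_{i\le n}\eta_i$. Given $f$, use Step II to solve $\cL^{1-1/n}\phi_n=m_nf$. The left side of \eqref{loc} for $\phi_n$ is at most $C\|f\|_F$. A weak limit in $H^2_{\rm loc}(\overline D)$ solves $\cL^1\phi=f$, has zero boundary data, and obeys the same bound. Then \eqref{H3} gives $\|\phi\|_Z\lesssim\|f\|_F$.

Finally, let $\phi\in Z_0$ solve $\cL^1\phi=0$. By \eqref{comm}, $\cL^1(m_n\phi)$ is bounded in $H^{-1}$ uniformly in $n$. It is supported in $\{n\le y\le n+1\}$. Apply \eqref{loc} to $m_n\phi$ and let $n\to\infty$. This gives $\phi=0$, and Theorem \ref{lin} is proved.

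\section{Nonlinear Existence and Uniqueness}\label{sec:nl}

\begin{proof}[Proof of Theorem \ref{nl}]
Let $\mathcal T\phi=(\cL^1)^{-1}(f-W^{-1}Q(\phi,\phi))$. By Theorem \ref{lin} and \eqref{bil}, on the ball $\|\phi\|_Z\le c_1\e$ we have
\[
\|\mathcal T\phi\|_Z\le C[f]+Cc_1\|\phi\|_Z,\qquad\|\mathcal T\phi_1-\mathcal T\phi_2\|_Z\le Cc_1\|\phi_1-\phi_2\|_Z.
\]
Choose $c_1$ and then $c_0$ small, and apply the contraction principle.
\end{proof}

We need to perturb the background. Let $\Psi_s$ be $K$-admissible, and let $g$ be smooth with $g=g_y=0$ on the wall. If the derivatives of $g$ obey the upper bounds in \eqref{adm} with a constant $K'$, then $|g_y|\lesssim K'\sigma$. So $\Psi_s+g$ is $2K$-admissible when $K'$ is small. Moreover, \eqref{dd}, \eqref{form}, \eqref{coef} and Hardy's inequality for $g_x$ give
\begin{multline}\label{pert}
[\cN(\Psi_s+g)-\cN(\Psi_s)]\lesssim\sup_j\Big(\|g\|_{H^1(D_j)}+\|g_x\|_{H^1(D_j)}\\
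+(h+\|\nabla g\|_\infty)\|g\|_{H^2(D_j)}+\e\|g\|_{H^3(D_j)}\Big).
\end{multline}

\begin{proof}[Proof of Theorem \ref{dir}, (i)$\Rightarrow$(ii)]
Take $L=\theta_0$, so that $\cK=0$, and let $\Psi_s=\Psi_N+g$. By Theorem \ref{approx} and \eqref{pert}, $[\cN(\Psi_s)]\lesssim h^{N+1}+\|g\|_{C^4}$. This is at most $c_0\e$ if $c$ and $\e$ are small. Theorem \ref{nl}, with $f=-\cN(\Psi_s)$, gives existence, the estimate and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Extension.} Let $\Psi_s$ be $K$-admissible on $[0,\theta_0]$. Extend $\Psi_s-\Psi_s(\theta_0,\cdot)$ past $\theta_0$ with Seeley's operator \cite{Se}, which acts only in $x$ and is bounded on each $C^k$. Then add back $\Psi_s(\theta_0,\cdot)$. This preserves the wall value of $\p_y\Psi_s$ and, up to a constant factor, the upper bounds in \eqref{adm}. In particular $|\p_{xy}\Psi_s|\le CK\sigma$. So the extension is $CK$-admissible on $[0,L]$, for some $L>\theta_0$ depending only on $K$, $W$ and $\theta_0$.

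Write $-\cN(\Psi_s)=f_0+\p_xf_1+\p_yf_2$ in $\{x<\theta_0\}$, and extend each $f_i$ by zero. Apply Theorem \ref{nl} and restrict to $\{x<\theta_0\}$, where $\cK\phi=0$. We conclude that there is $c(K)>0$ with the following property:
\begin{quote}
$(*)$ If $\e$ is small and $[\cN(\Psi_s)]\le c(K)\e$, then \eqref{vort} has a solution $\Psi$ with $\|\Psi-\Psi_s\|_Z\lesssim[\cN(\Psi_s)]$. It agrees with $\Psi_s$ to first order on the wall and at $x=0$.
\end{quote}
For $N\ge2$, we apply $(*)$ to $\Psi_N$ and obtain \eqref{mainest}.

\emph{The case $N=1$.} The error of $\Psi_1$ is $O(\e)$, but its constant need not be small. We reduce it by a suitable choice of second correctors. Complete the given profiles to order two. Then
\[
\Psi_2-\Psi_1=\e\,e(x,y)+h^3\big(\psi_p^2(x,y/h)-\psi_p^2(x,0)\chi(y)\big),\qquad e=\psi_e^2+\psi_p^1(x,0)\chi(y),
\]
and $e$ vanishes on the wall. For $0<\ell<1$ put $e_\ell(y)=\chi(y/\ell)e_x(0,y)$, so that $\|e_\ell\|_{H^1}\le C\ell^{1/2}$. Let $\zeta$ be given by Lemma \ref{euler}(b) with $\beta=e_x(0,\cdot)-e_\ell$. Subtract $e(0,y)+\int_0^x\zeta$ from $\psi_e^2$. This changes neither $E_2$ nor the wall value of $\psi_e^2$. Solve again for $\psi_p^2$, and let $\Psi_2$ denote the new approximation.

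Let $g$ be the first-order Taylor polynomial in $x$ of $\Psi_2-\Psi_1$ at $x=0$. Then $g=g_y=0$ on the wall, and
\[
g=\e\,xe_\ell(y)+h^3\big(p(x,y/h)-p(x,0)\chi(y)\big)
\]
for some $p\in\cP$ depending on $\ell$. The function $\Psi_s=\Psi_2-g$ has the same wall and inflow data as $\Psi_1$.

Both $\Psi_2-\Psi_1$ and $g$ obey the upper bounds in \eqref{adm} with constant $C_\ell h$. So for $\e<\e(\ell)$, the functions $\Psi_2$ and $\Psi_s$ are $K$-admissible with $K$ independent of $\ell$. By Theorem \ref{approx} and \eqref{pert},
\[
[\cN(\Psi_s)]\le C\ell^{1/2}\e+C_\ell h^{5/2},
\]
with $C$ independent of $\ell$. Fix $\ell$ so that $C\ell^{1/2}<c(K)/2$, and take $\e$ small. Then $(*)$ applies. Since $\|\Psi_s-\Psi_1\|_Z\le C_\ell\e$, we obtain \eqref{mainest}.

For the pointwise bound, \eqref{sup} gives $|\nabla(\Psi-\Psi_N)|\le C_s\e^{N/2-s}W^{1/2+s}$. Divide by $r$ and use $W^{1/2+s}\lesssim W=ru_e^0$.
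\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary \ref{cor}]
Here $W$ is comparable to $r$. For (a) take $N=3$. Theorem \ref{main} gives $V=O(h)$ and $U=u_e^0+r^{-1}u_p^0(x,Y)+O(h)$. We have $(r-1)/h\ge Y$, and $(r-1)/h-Y\lesssim hY^2$ for $y\le1$. The uniform estimate follows from the decay of $u_p^0$.

The $p$-th power of the $L^p$ norm is $\int|\nabla(\Psi-\psi_e^0)|^pe^{(2-p)y}dx\,dy$. The profiles contribute $O(h)$. By \eqref{sup} with $s=\frac14$, the remainder $\phi=\Psi-\Psi_3$ contributes at most
\[
C\sum_j\big(e^{-j}\|\nabla\phi\|_{L^\infty(D_j)}\big)^{p-2}\|\nabla\phi\|_{L^2(D_j)}^2\lesssim\e^4\sum_je^{-(p-2)j/4}.
\]
In (b), the square of the norm is $\int|\nabla(\Psi-\Psi_1)|^2e^{(\delta-1)y}dx\,dy\le C_\delta\e^2$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[End of the proof of Theorem \ref{dir}]
Assume (ii), and let $k=2\pi n/\theta_0$ with $n\ge1$. We show that $-k^2\notin\spec\cH$.

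Take $g_0\in C_c^\infty(0,\infty)$, normalized so that $g_1=xg_0(y)/\theta_0$ has $C^4$ norm one. Apply (ii) with $g=c\e g_1$. The functions $(\Psi-\Psi_N)/(c\e)$ are bounded in $Z$, independently of $g_0$. Let $\phi$ be a weak limit in $H^1_{\rm loc}(\overline D)$ as $\e\to0$. Then $\phi=g_1$ on $\p D$, and $\sup_j\|\phi\|_{H^1(D_j)}\le C$.

Test $(\cN(\Psi)-\cN(\Psi_N))/(c\e)$ with $\varphi=(1-\cos kx)f(y)$, where $f\in C_c^\infty(0,\infty)$. This function lies in $H_0^2$. By \eqref{dd} and $[\cN(\Psi_N)]=o(\e)$, the limit is $\int\phi_x(\Delta-q)\varphi=0$. Now
\[
(\Delta-q)\varphi=k^2f-(1-\cos kx)(\cH+k^2)f.
\]
So the function $\Phi(y)=-k\int_0^{\theta_0}\phi\sin kx\,dx$ solves $-\Phi''+(q+k^2)\Phi=k^2g_0$, with $\Phi(0)=0$ and $\|\Phi\|_\infty\le C$. Undoing the normalization, we obtain
\begin{equation}\label{L1}
\Big|\int g_0f\Big|\le C\|g_0\|_{C^4}\|(\cH+k^2)f\|_{L^1}
\end{equation}
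for every $f\in H^2\cap H_0^1(0,\infty)$ of bounded support.

Suppose that $-k^2\in\spec\cH$. For large $R$, choose $f$ with $\|f\|_{L^2}=1$ and $\|(\cH+k^2)f\|_{L^2}\le1/R$. Then $\|f\|_{H^1}\lesssim1$. Take a partition $\sum\chi_i^2=1$ at scale $R$. We have
\[
\sum_i\|(\cH+k^2)(\chi_if)\|_{L^2}^2\lesssim R^{-2}=R^{-2}\sum_i\|\chi_if\|_{L^2}^2.
\]
Hence some normalized piece $f_R$ satisfies $\|f_R\|_{L^2}=1$, $\|(\cH+k^2)f_R\|_{L^2}\lesssim R^{-1}$ and $\|f_R\|_{H^1}\lesssim1$. Its support has length $O(R)$, so $\|(\cH+k^2)f_R\|_{L^1}\lesssim R^{-1/2}$.

Extend $f_R$ by zero, and let $g_0$ be its convolution with a mollifier supported in $(s,2s)$. For small $s$ independent of $R$, we have $g_0\in C_c^\infty(0,\infty)$, $\|g_0\|_{C^4}\le C_s$ and $\int g_0f_R\ge\frac12$. This contradicts \eqref{L1} as $R\to\infty$. So (ii) implies (i).

By \eqref{pos}, no angle below $2\pi$ is resonant. If $u_e^0$ is asymptotically constant, then $W^{(i)}/W\to1$ as $y\to\infty$ for every $i$. Thus $q\to-1$, and $\spec\cH=[-1,\infty)$ by Weyl's theorem and \eqref{pos}. Every $\theta_0\ge2\pi$ is then resonant.
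\end{proof}

\begin{proof}[Proof of the lower bounds in Corollary \ref{cor}]
Let $\Psi_*$ be either $\psi_e^0$ or $\Psi_1$. As $y\to\infty$, we have $W\to\infty$ and $W^{-1}\cB\psi_e^0=W^{-1}(\p_y-2)^2W'\to1$. Since $\cL_e\psi_e^1=0$, it follows that
\[
\cN(\Psi_*)=-\e(1+o(1))\qquad\text{as }y\to\infty,
\]
uniformly for $\e\le1$. Let $\Psi$ be any solution, and set $d_j=\|\nabla(\Psi-\Psi_*)\|_{L^2(D_j)}$. Fix a nonzero, nonnegative $\varphi\in C_c^\infty((0,\theta_0)\times(-1,1))$, and test $\cN(\Psi)-\cN(\Psi_*)$ with $\varphi(x,y-j)$. By \eqref{dd} and $|\nabla\Psi_*|\lesssim W$, we get $\e\lesssim d_j+d_j^2$ for all $j\ge j_0$, with $j_0$ independent of $\e$ and $\Psi$. Thus $d_j\gtrsim\e$ for these $j$.

For $\Psi_*=\Psi_1$, the case $j=j_0$ is the lower bound in (b). For $\Psi_*=\psi_e^0$, the sum $\sum d_j^2$ diverges, so $(U-u_e^0,V)\notin L^2(r\,dr\,d\omega)$.
\end{proof}

\end{document}
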